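# A Short Proof That Optimal Correlated Equilibria Are Tractable in Two-Player Triangle-Free Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Optimizing over the correlated equilibria of a two-player extensive-form game is NP-hard when the game has chance moves. Farina and Sandholm proved that the problem is tractable in *triangle-free* games, a class that contains all games with public chance. The reason is that in those games the polytope of correlation plans equals a relaxation due to von Stengel and Forges. Their proof goes through a recursive decomposition of the whole relaxation. In this paper we give a short, elementary proof of their theorem in full generality. A greedy procedure with a single priority rule finds a pair of deterministic plans inside the support of any point of the relaxation. Subtracting that pair and repeating, as in the usual proof of Birkhoff's theorem, expresses the point as an explicit distribution over plans. As a by-product, a different priority rule determines exactly when the two polytopes coincide.

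## 1 Introduction

Correlated equilibrium describes players who receive private advice from a mediator and remain free to disregard it [1]. In sequential games there are several versions of the concept, which differ in when a player must commit to the advice. In a *normal-form coarse correlated equilibrium (NFCCE)* she commits before play begins [8]. In an *extensive-form coarse correlated equilibrium (EFCCE)* she commits one move at a time, before seeing the recommended move [3]. In an *extensive-form correlated equilibrium (EFCE)* she sees the recommended move first [12]. An equilibrium is *optimal* if it maximizes a given linear objective, such as social welfare.

All three optimization problems are linear programs over the polytope $\Xi$ of *correlation plans*, so the difficulty lies in describing $\Xi$. Von Stengel and Forges [12] introduced a relaxation $\mathcal V\supseteq\Xi$ of polynomial size. They proved that it is exact in two-player games without chance, and that chance moves make the problem NP-hard. Farina and Sandholm [6, Theorem 5] extended the equality $\Xi=\mathcal V$ to all triangle-free games. Zhang et al. [13] later gave a different polynomial-time algorithm for timeable two-player games with public chance, following work on tree decompositions for team games [14]. That algorithm can take exponential time on triangle-free games [13, Table 1]. We know of no proof of the full theorem other than the original one.

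The original proof has three stages. First, extending [5], it writes $\mathcal V$ as an iterated *scaled extension*, using three recursive routines that are verified against lists of pre- and postconditions. Second, it follows vertices through that decomposition to show that they are integral. Third, it shows that integral points of $\mathcal V$ factor into the two players' strategies.

In this paper we dispense with all three stages. We fix one point $v\in\mathcal V$, ignore everything except which of its entries are positive, and look for *one* pair of deterministic plans that uses only those entries. Triangle-freeness enters through two lemmas, each proved in a paragraph. Figure 1 shows the whole argument.

$$
\begin{array}{ccccc}
\boxed{\text{Triangle-free game}}&\overset{\text{Lemma 1}}{\Longrightarrow}&\boxed{\text{Wide sets are never connected}}&\overset{\text{Lemma 2}}{\Longrightarrow}&\boxed{\text{Each choice faces one chain}}\\[1mm]
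&&&&\Downarrow\ {\scriptstyle\text{Theorem 1}}\\[1mm]
&&\boxed{\Xi=\mathcal V}&\overset{\text{Theorem 2}}{\Longleftarrow}&\boxed{\text{Every support contains a pair of plans}}
\end{array}
$$

*Figure 1: The steps of the proof.*

Several ingredients have precedents. The closest is the proof of von Stengel and Forges [12] for games without chance, which generates moves one information set at a time, each conditioned on a single reference sequence of the opponent. Our priority rule is a counterpart of the rank-based branching rule of [6]. Ordering variables so that locally consistent choices never need revision is a classical idea in constraint satisfaction [7]. The subtraction step is the standard one for doubly stochastic matrices [2]. Our contribution is the order and its analysis, together with the reduction to supports, which removes any need to track probabilities.

The complete proof is in Appendices A and B. It uses no result of [6] and does not assume that the game is timeable. Section 5 contains two complements that the proof does not need.

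## 2 Preliminaries

**Extensive-form games.** We consider finite two-player games with perfect recall, possibly with chance moves. For computational statements, all input numbers are rational. Player $i$ has information sets $\mathcal I_i$, and $A_I$ is the set of actions at $I$. Her *sequences* $\Sigma_i$ are the pairs $(I,a)$ with $I\in\mathcal I_i$ and $a\in A_I$, together with the empty sequence $\varnothing$.

Perfect recall means that all nodes of $I$ are preceded by the same list of sequences of its owner. The last of these is the *parent sequence* $\sigma(I)$, which is $\varnothing$ if the list is empty. We call $K$ an *ancestor* of $I$, written $K\preceq I$, if $K=I$ or $K$ occurs in the list. The ancestors of $I$ form a *chain*, that is, they are pairwise comparable. On sequences, $\preceq$ is the order generated by $\sigma(I)\prec(I,a)$. Two distinct information sets of one player are *siblings* if they have the same parent sequence.

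Information sets $I$ and $J$ of different players are *connected*, written $I\rightleftharpoons J$, if some root-to-leaf path meets both. A path that meets an information set meets all its ancestors, so

$$
I\rightleftharpoons J,\quad K\preceq I,\quad L\preceq J\qquad\Longrightarrow\qquad K\rightleftharpoons L. \tag{1}
$$

A pair $(\sigma_1,\sigma_2)\in\Sigma_1\times\Sigma_2$ is *relevant* if one of its members is empty or their information sets are connected. The set of relevant pairs is $\Sigma_1\bowtie\Sigma_2$. Likewise, a sequence $\tau$ of the opponent is *relevant to $I$*, written $I\bowtie\tau$, if it is empty or its information set is connected to $I$.

**Polytope of correlation plans ($\Xi$).** A (reduced-normal-form) *plan* picks one action at each information set of its owner that her earlier choices do not exclude. It *plays* the resulting sequences and $\varnothing$. For a pair of plans $\pi=(\pi_1,\pi_2)$ and a relevant pair $(\sigma_1,\sigma_2)$, let $x^\pi[\sigma_1,\sigma_2]$ be $1$ if $\pi_1$ plays $\sigma_1$ and $\pi_2$ plays $\sigma_2$, and $0$ otherwise. The *correlation plan* of a distribution $\mu$ over pairs of plans is $\sum_\pi\mu(\pi)x^\pi$. Thus the set $\Xi$ of correlation plans is the convex hull of the vectors $x^\pi$.

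**The von Stengel-Forges polytope ($\mathcal V$).** The set $\mathcal V$ consists of the nonnegative vectors $v$, indexed by relevant pairs, that satisfy $v[\varnothing,\varnothing]=1$ and

$$
\begin{aligned}
\sum_{a\in A_I}v[(I,a),\tau]&=v[\sigma(I),\tau] &&\text{for } I\in\mathcal I_1,\ \tau\in\Sigma_2,\ I\bowtie\tau,\\
\sum_{a\in A_J}v[\tau,(J,a)]&=v[\tau,\sigma(J)] &&\text{for } J\in\mathcal I_2,\ \tau\in\Sigma_1,\ J\bowtie\tau.
\end{aligned}\tag{2}
$$

The pairs on the right are relevant by (1). Every $x^\pi$ satisfies these constraints, so $\Xi\subseteq\mathcal V$. Since a sum of nonnegative terms is at least each of its terms, every nonnegative solution of (2) is monotone:

$$
v[\sigma_1',\sigma_2']\ \ge\ v[\sigma_1,\sigma_2]\qquad\text{if }(\sigma_1,\sigma_2)\text{ is relevant},\ \ \sigma_1'\preceq\sigma_1,\ \ \sigma_2'\preceq\sigma_2. \tag{3}
$$

We write $\operatorname{supp}v$ for the set of indices at which $v$ is nonzero.

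## 3 Greedy Construction of Plans Inside a Support

Given $v\in\mathcal V$, we want a pair of plans $\pi$ with $\operatorname{supp}x^\pi\subseteq\operatorname{supp}v$. We will choose actions one information set at a time. The three small games used in [6] show what the order must achieve. In each, Player 1 sees a coin toss and accordingly moves left or right at one of two siblings $A,B$. Then Player 2 moves left or right.

**First example.** Player 2 sees nothing, so her only information set $C$ is connected to both $A$ and $B$. Let $v$ be an even mixture of "left everywhere" and "right everywhere". If we begin with left at $A$ and right at $B$, no action at $C$ is compatible with both. If we begin with $C$, then $A$ and $B$ each have only one earlier choice to respect, and we succeed.

**Second example.** Player 2 sees the coin. She has two information sets $C,D$, and the only connections are $A\rightleftharpoons C$ and $B\rightleftharpoons D$. Every order succeeds.

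**Third example.** Player 2 sees the move but not the coin, so both $A$ and $B$ are connected to both $C$ and $D$. Whichever set comes last must respect two unrelated choices. This can be impossible: a point of $\mathcal V$ can demand equal moves on three of the connections and different moves on the fourth.

### 3.1 A Priority Rule for Triangle-Free Games

The third example is excluded by the following condition.

**Definition 1** (Triangle-freeness [6]). A game is *triangle-free* if there are no siblings $I,I'\in\mathcal I_1$ and siblings $J,J'\in\mathcal I_2$ with $J'\rightleftharpoons I\rightleftharpoons J\rightleftharpoons I'$.

We now describe the states of the construction. Initially, only the two empty sequences are *chosen*. An information set is *reached* once its parent sequence is chosen. It is then *open* until we *decide* it, by choosing one sequence $(I,a)$. Decided sets still count as reached, and choices are never revised. Because only open sets are decided,

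$$
\text{all strict ancestors of a reached set are decided, with the actions that lead to that set.} \tag{4}
$$

The first example suggests which open sets should be decided first.

**Definition 2.** An open information set is *wide* if it is connected to two incomparable reached information sets.

Wideness depends on the current state. Triangle-freeness guarantees that two sets with this claim to priority never compete with each other.

**Lemma 1.** *In every state of the construction in a triangle-free game, no two wide sets are connected.*

### 3.2 Computation of the Plans

The procedure $\mathrm{Greedy}(v)$ repeats two steps until no information set is open.

1. Select a wide set $I$ if there is one, and any open set $I$ otherwise. (We describe the next step for $I\in\mathcal I_1$. For $I\in\mathcal I_2$, exchange the players.)
2. Decide $I$ with an action $a$ such that $v[(I,a),\tau]>0$ for all chosen sequences $\tau\in\Sigma_2$ relevant to $I$.

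The only question is whether the action in Step 2 exists. The next lemma holds no matter which actions were chosen earlier.

**Lemma 2.** *In a triangle-free game, whenever Step 1 selects $I$, the decided sets connected to $I$ form a chain.*

Along a chain, the deepest requirement in Step 2 implies all the others by (3), and a single requirement can be met by (2). This gives the following.

**Theorem 1.** *In a triangle-free game, for every $v\in\mathcal V$, $\mathrm{Greedy}(v)$ finds in polynomial time a pair of plans $\pi$ with $\operatorname{supp}x^\pi\subseteq\operatorname{supp}v$.*

## 4 From $\mathcal V$ to $\Xi$

Theorem 1 allows us to subtract from $v$ a positive multiple of some $x^\pi$, so that the result stays nonnegative and its support shrinks. Repeating until nothing is left yields the theorem of Farina and Sandholm.

**Theorem 2.** *In every two-player perfect-recall triangle-free game, $\Xi=\mathcal V$. Moreover, an optimal EFCE, EFCCE, or NFCCE can be computed in time polynomial in the size of the game.*

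The proof (Appendix B) returns the equilibrium as an explicit distribution over at most $|\Sigma_1\bowtie\Sigma_2|$ pairs of plans.

## 5 Public Chance Moves and Beyond

Chance is *public* if all nodes of any one information set are preceded by the same list of chance outcomes. For completeness, Appendix C gives a condensed version of the argument of [6] that Theorem 2 covers these games.

**Proposition 1** ([6]). *Two-player perfect-recall games with public chance are triangle-free.*

The greedy method also applies outside the triangle-free class. For $(\sigma_1,\sigma_2)\in\Sigma_1\times\Sigma_2$, the *sibling graph* has as vertices the information sets of each Player $i$ with parent sequence $\sigma_i$, and as edges the connected pairs. Triangle-freeness says that no sibling graph contains a path with three edges. In fact, only cycles matter.

**Theorem 3.** *If all sibling graphs of a two-player perfect-recall game are forests, then both conclusions of Theorem 2 hold. Conversely, if $\Xi=\mathcal V$ and every information set has at least two actions, then all sibling graphs are forests.*

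This class is strictly larger. For instance, let chance pick an edge of a three-edge path whose vertices alternate between the players. Each player learns only her own endpoint and moves once, without seeing the other's move.

To our knowledge, Theorem 3 is new for extensive-form games. When each player makes a single binary move, it amounts to the bipartite case of Padberg's result that the basic relaxation of the Boolean quadric polytope is exact precisely on forests [9]. The proof (Appendix C) replaces Step 1 by maximum cardinality search [11]. The converse uses a cyclic version of the Popescu-Rohrlich box [10].

## 6 Conclusions

We proved $\Xi=\mathcal V$ in triangle-free games by deciding wide information sets first and repeatedly subtracting the resulting plans. Polynomial-time computation of an optimal EFCE, EFCCE, or NFCCE follows, and a change of priority rule gives an exact criterion for the equality. The argument does not produce the scaled-extension decomposition of [6], which remains useful in its own right for regret minimization.

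## Broader Impact

This work is theoretical. Its purpose is to make a known tractability result easier to check and to teach. The effects of deploying an optimal mediator depend on who chooses its objective.

## Appendix A: Greedy Construction of Plans Inside a Support

**Lemma 1.** *In every state of the construction in a triangle-free game, no two wide sets are connected.*

*Proof.* Suppose that $I\rightleftharpoons J$ and both are wide. Then $J$ is connected to two incomparable reached sets. They cannot both be ancestors of $I$, so let $I'$ be one that is not. Since $I$ is undecided, (4) shows that $I$ is not an ancestor of $I'$ either.

Hence the ancestor chains of $I$ and $I'$, read from the top, have a first position at which they contain different sets $K\preceq I$ and $K'\preceq I'$. These are siblings: by (4), the parent sequence of each is the sequence chosen at the last common ancestor, or $\varnothing$ if there is none.

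Symmetrically, $I$ is connected to a set $J'$ for which there are siblings $L\preceq J$ and $L'\preceq J'$. Applying (1) to $J'\rightleftharpoons I\rightleftharpoons J\rightleftharpoons I'$ gives $L'\rightleftharpoons K\rightleftharpoons L\rightleftharpoons K'$, contrary to triangle-freeness. ∎

**Lemma 2.** *In a triangle-free game, whenever Step 1 selects $I$, the decided sets connected to $I$ form a chain.*

*Proof.* Suppose that two of them, $J$ and $J'$, are incomparable, with $J$ decided later than $J'$. Consider the moment at which $J$ was selected, and let $K$ be the topmost ancestor of $I$ that was then undecided (possibly $I$ itself). The choices above $K$ had been made, and they lead to $I$ because $I$ is eventually reached. So $K$ was open.

By (1), $K$ is connected to $J$ and $J'$, both of which were reached. Thus $K$ was wide. Step 1 prefers wide sets, so $J$ was wide too, contradicting Lemma 1. ∎

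**Theorem 1.** *In a triangle-free game, for every $v\in\mathcal V$, $\mathrm{Greedy}(v)$ finds in polynomial time a pair of plans $\pi$ with $\operatorname{supp}x^\pi\subseteq\operatorname{supp}v$.*

*Proof.* We maintain that $v$ is positive on every relevant pair of chosen sequences. This holds initially because $v[\varnothing,\varnothing]=1$, and Step 2 preserves it whenever that step can be carried out.

Suppose that Step 1 selects $I$, say of Player 1. By Lemma 2 and (4), the chosen sequences of Player 2 relevant to $I$ have a greatest element $\tau^*$, possibly $\varnothing$. Both $\sigma(I)$ and $\tau^*$ are chosen, so (2) gives

$$
\sum_{a\in A_I}v[(I,a),\tau^*]=v[\sigma(I),\tau^*]>0 .
$$

Take $a$ with $v[(I,a),\tau^*]>0$. By (3), $v[(I,a),\tau]>0$ for all $\tau\preceq\tau^*$, as Step 2 requires.

Each iteration takes polynomial time and decides a new information set. At the end every reached set is decided, so the chosen sequences are exactly those played by some pair of plans $\pi$. The invariant then says that $\operatorname{supp}x^\pi\subseteq\operatorname{supp}v$. ∎

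## Appendix B: From $\mathcal V$ to $\Xi$

**Theorem 2.** *In every two-player perfect-recall triangle-free game, $\Xi=\mathcal V$. Moreover, an optimal EFCE, EFCCE, or NFCCE can be computed in time polynomial in the size of the game.*

*Proof.* **Equality of the polytopes.** Let $r\ne0$ be a nonnegative solution of (2). By (3), $r[\varnothing,\varnothing]>0$, so $r$ is a positive multiple of a point of $\mathcal V$. Theorem 1 gives $\pi$ with $\operatorname{supp}x^\pi\subseteq\operatorname{supp}r$. Let $\lambda>0$ be the least entry of $r$ on $\operatorname{supp}x^\pi$. Then $r-\lambda x^\pi$ is a nonnegative solution of (2) with strictly smaller support.

Starting from any $v\in\mathcal V$, we therefore reach $0$ after at most $|\Sigma_1\bowtie\Sigma_2|$ subtractions. So $v=\sum_t\lambda_tx^{\pi^t}$ with all $\lambda_t>0$, and the entry $(\varnothing,\varnothing)$ shows that $\sum_t\lambda_t=1$. Hence $v\in\Xi$, and $\Xi=\mathcal V$.

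**Computation.** What remains is the standard linear program [12, 3, 4], which we recall with the chance probabilities written out. For a leaf $z$, let $p(z)$ be the product of the chance probabilities on its path, $u_i(z)$ the payoff of Player $i$, and $\sigma_i(z)$ her last sequence on that path. Let $Z$ be the set of leaves, and $Z_I$ the set of leaves below $I$.

A distribution is an equilibrium when no player gains by obeying until a *trigger* occurs and then switching to a strategy of her own (see [3] for the coarse concepts and [4] for EFCE). The triggers of Player 1 are listed below, and those of Player 2 are symmetric.

| Concept | Triggers | $\tau$ | $\rho$ | $Z'$ |
|---|---|---|---|---|
| NFCCE | the start of the game | $\varnothing$ | $\varnothing$ | $Z$ |
| EFCCE | arriving at some $I\in\mathcal I_1$ | $\sigma(I)$ | $\sigma(I)$ | $Z_I$ |
| EFCE | being recommended some $a$ at some $I\in\mathcal I_1$ | $(I,a)$ | $\sigma(I)$ | $Z_I$ |

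In sequence form, her strategies after the trigger make up the nonempty polytope

$$
Y=\Big\{y\in\mathbb R^{\Sigma_1}_{\ge0}:\ y[\varnothing]=y[\rho]=1,\ \ \sum_{a\in A_K}y[(K,a)]=y[\sigma(K)]\ \text{ for all }K\in\mathcal I_1\Big\}.
$$

Compare deviating with obeying on the event that the trigger occurs. For a distribution with correlation plan $\xi$, there is no gain exactly when

$$
\max_{y\in Y}\ \sum_{z\in Z'}p(z)u_1(z)\,\xi[\tau,\sigma_2(z)]\,y[\sigma_1(z)]
\ \le\sum_{z\in Z':\ \sigma_1(z)\succeq\tau}p(z)u_1(z)\,\xi[\sigma_1(z),\sigma_2(z)].
$$

All pairs indexing $\xi$ here are relevant, because the information sets involved lie on the path to $z$. The condition has the form $\max\{y^\top M\xi: Fy=f,\ y\ge0\}\le b^\top\xi$. By linear programming duality, it holds if and only if some vector $w$ satisfies $F^\top w\ge M\xi$ and $f^\top w\le b^\top\xi$.

There are linearly many triggers. Imposing these inequalities for each of them, together with $\xi\in\mathcal V=\Xi$, gives a linear program of polynomial size. So an optimal $\xi$ can be found in polynomial time. The subtractions above turn it into an explicit distribution, also in polynomial time, since all numbers stay in $[0,1]$ and keep the common denominator of the entries of $\xi$. ∎

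## Appendix C: Public Chance Moves and Beyond

Nothing in this appendix is used in the proof of Theorem 2.

### C.1 Public Chance

*Proof of Proposition 1.* Suppose that $J'\rightleftharpoons I\rightleftharpoons J\rightleftharpoons I'$ for siblings $I,I'$ and siblings $J,J'$. Take a root-to-leaf path through $I$ and $J'$, and one through $I'$ and $J$. No path meets two siblings. Hence the two paths separate at some node $h$, and they meet these four sets strictly after $h$.

Siblings are preceded by the same actions of their owner, so $h$ belongs to neither player. It is therefore a chance node, say the $k$-th on both paths. The lists of chance outcomes preceding $I$ and $J$ then differ in position $k$. But $I\rightleftharpoons J$ forces one of these lists to be a prefix of the other, a contradiction. ∎

### C.2 Acyclic Sibling Graphs

A graph is *chordal* if every cycle of length at least four has a chord. We use one published result.

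**Maximum cardinality search** (Tarjan and Yannakakis [11]). *Visit the vertices of a chordal graph one at a time, always taking an unvisited vertex with the most visited neighbors and breaking ties arbitrarily. Then, for every vertex, the neighbors visited before it are pairwise adjacent.*

*Proof of Theorem 3.* **Sufficiency.** Let $G$ be the graph on $\mathcal I_1\cup\mathcal I_2$ in which two distinct sets are adjacent if some root-to-leaf path meets both. Two sets of the same player are adjacent exactly when they are comparable. As in (1),

$$
\text{if }K\prec I,\text{ then every neighbor of }I\text{ other than }K\text{ is a neighbor of }K. \tag{5}
$$

We first show that, in any state of the construction, the reached sets induce a chordal subgraph of $G$. Suppose that they contain a chordless cycle of length at least four. The cycle cannot contain sets $K\prec I$, since these would be consecutive and (5) would give a chord from $K$ to the other neighbor of $I$. So the cycle alternates between the players. Write it as $I_1J_1\cdots I_kJ_k$, where $k\ge2$ and each player's sets are pairwise incomparable.

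Remove from the ancestor chains of $I_1,\dots,I_k$ their longest common initial segment. By incomparability, none becomes empty. Let $K_t\preceq I_t$ be the first remaining set. The $K_t$ are not all equal, and by (4) they have the same parent sequence. Rotate the indices so that $K_1\ne K_2$. By (1), $K_2J_2\cdots K_kJ_kK_1$ is a walk, and it avoids $J_1$. It contains a path from $K_2$ to $K_1$, which $J_1$ closes into a cycle.

In this new alternating cycle the sets of Player 1 are siblings, while those of Player 2 are still reached and pairwise incomparable. The same operation applied to Player 2 yields a cycle in a sibling graph, a contradiction. This proves chordality.

Now replace Step 1 of $\mathrm{Greedy}$ by the following rule: *select an open set with the most decided neighbors in $G$.* Fix the moment at which a set $I$ is selected, and let $R$ consist of the sets reached by then. At this moment and at every earlier one, the topmost undecided ancestor of any undecided $H\in R$ is open, as in the proof of Lemma 2. By (5), that ancestor has at least as many decided neighbors as $H$.

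So the selections up to and including $I$ begin a maximum cardinality search of the chordal graph $G[R]$. The decided neighbors of $I$ are therefore pairwise adjacent, and those of the opponent form a chain. This is the conclusion of Lemma 2, which is the only consequence of triangle-freeness used in the proofs of Theorems 1 and 2.

**Necessity.** Let $C$ be a cycle in the sibling graph of $(\sigma_1,\sigma_2)$. At each vertex $K$ of $C$, label two actions $+1$ and $-1$. Let $y_i$ be a sequence-form strategy of Player $i$ with $y_i[\sigma_i]=1$ and $y_i[(K,\pm1)]=\tfrac12$ at each of her vertices $K$ of $C$. For such a vertex, define $d_K\in\mathbb R^{\Sigma_i}$ by

$$
d_K[\tau]=\begin{cases}a\,y_i[\tau]&\text{if }\tau\succeq(K,a)\text{ with }a\in\{+1,-1\},\\ 0&\text{otherwise.}\end{cases}
$$

Then $\sum_{a\in A_H}d_K[(H,a)]=d_K[\sigma(H)]$ for all $H\in\mathcal I_i$. Indeed, at $H=K$ this reads $\frac12-\frac12=0$, below $(K,\pm1)$ it follows from the same identity for $y_i$, and elsewhere both sides vanish.

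Give the edges $IJ$ of $C$, where $I\in\mathcal I_1$ and $J\in\mathcal I_2$, signs $s_{IJ}\in\{+1,-1\}$ whose product is $-1$. On relevant pairs, set

$$
v[\tau_1,\tau_2]=y_1[\tau_1]\,y_2[\tau_2]+\sum_{IJ\in E(C)}s_{IJ}\,d_I[\tau_1]\,d_J[\tau_2].
$$

Each term satisfies (2), and $v[\varnothing,\varnothing]=1$. A sequence descends from at most one member of a family of siblings. So at most one term of the sum is nonzero, and such a term has absolute value $y_1[\tau_1]y_2[\tau_2]$. Thus $v\ge0$, and $v\in\mathcal V$.

For each edge $IJ$ of $C$ and $a,b\in\{+1,-1\}$, we have $v[(I,a),(J,b)]=(1+s_{IJ}ab)/4$. The two entries with $ab=s_{IJ}$ sum to $1$. A distribution with correlation plan $v$ would therefore, with probability one, prescribe actions $a_K\in\{+1,-1\}$ satisfying $a_Ia_J=s_{IJ}$ on every edge of $C$. Multiplying around the cycle gives $1=-1$. Hence $v\notin\Xi$. ∎
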